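\documentclass[reqno, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper, hmargin={2.7cm,2.7cm}, vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amssymb, mathtools, enumitem}
\usepackage{hyperref}
\setenumerate[0]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}

\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\br}[2]{{}_\alpha\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}

\title[A short proof of the Duflo--Moore theorem for actions]{A short proof of the Duflo--Moore theorem for ergodic actions on semifinite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Duflo--Moore theorem of Enstad and Wendt. One Schur-type lemma for closed quadratic forms, applied twice, produces the Duflo--Moore operator and the integral formula. The $L^1$-estimate then follows from a spectral cutoff and Fatou's lemma. We also deduce their Young inequality and remove its commutation hypothesis.
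\end{abstract}

\maketitle

\section{Introduction}

Duflo and Moore \cite{DM} showed that the formal degree of a square-integrable irreducible representation $\pi$ of a locally compact group $G$ is in general an operator rather than a number. It is the positive invertible operator $D$ determined by
\[
 \int_G |\langle \xi,\pi_s\eta\rangle|^2\ds=\|\xi\|^2\,\|D^{-1/2}\eta\|^2 .
\]
In quantum harmonic analysis \cite{We,BBLS,Ha} the vectors are replaced by operators, on which $G$ acts by conjugation. Enstad and Wendt \cite{EW} went further and replaced the algebra of all bounded operators by any semifinite von Neumann algebra with a suitable action. The purpose of this article is to give a simpler proof of their result.

Let $\alpha$ be an ergodic action of $G$ on a von Neumann algebra $\M$ that preserves a normal, semifinite, faithful trace $\tau$. Following \cite{EW}, put
\[
 \br{x}{y}(s)=\tau(x\alpha_s(y^*)),\quad s\in G,
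\]
for $x\in L^p(\M)$ and $y\in L^{p'}(\M)$, where $1/p+1/p'=1$. Call $y\in\M_+$ \emph{admissible} if
\begin{equation}\label{eq:adm}
 \int_G\tau(x^{1/2}\alpha_s(y)x^{1/2})\ds<\infty\quad\text{for some nonzero }x\in\M_+ .
\end{equation}
Linear combinations of such elements are also called admissible, and $\alpha$ is \emph{$\tau$-integrable} if some nonzero element is admissible. Our main goal is the following theorem from \cite{EW}. The remaining terms in it are defined in Section~\ref{sec:adm}.

\begin{introthm}\label{thm:A}
Suppose that $\alpha$ is ergodic, $\tau$-preserving and $\tau$-integrable. Exactly one positive invertible operator $D$ affiliated with $\M$ has the following property: all admissible elements are $D^{-1}$-admissible, and for $x\in L^1(\M)$ and $y\in L^1(\M,D^{-1})$ we have $\br{x}{y}\in L^1(G)$ and
\begin{align}
 \|\br{x}{y}\|_1&\le\|x\|_1\,\|D^{-1/2}yD^{-1/2}\|_1,\label{eq:bound}\\
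 \int_G\br{x}{y}(s)\ds&=\tau(x)\,\overline{\tau(D^{-1/2}yD^{-1/2})}.\label{eq:formula}
\end{align}
This operator satisfies $\alpha_s(D)=\Delta(s)^{-1}D$ for $s\in G$, where $\Delta$ is the modular function. It is a scalar if $G$ is unimodular, and it is unbounded otherwise.
\end{introthm}

The proof in \cite{EW} constructs $D$ by studying convolutions and ideals of semi-invariant weights and then applying the Radon--Nikodym theorem of Pedersen and Takesaki \cite{PT}. We instead write down
\begin{equation}\label{eq:average}
 D^{-1}=\int_G\alpha_{s^{-1}}(x_0)\ds,\quad x_0\in\M_+,\ \tau(x_0)=1,
\end{equation}
as a quadratic form on $L^2(\M)$. Ergodicity says that $G$ and the commutant $\M'$ together act irreducibly on this space, and the properties of the form follow at once (Lemma~\ref{lem:schur}).

To obtain \eqref{eq:bound}, the paper \cite{EW} builds an auxiliary bracket $\br{x}{D^{1/2}yD^{1/2}}$ from a Cauchy net in $L^1(G)$, extends it by density, and identifies it with the original bracket through an iterated limit. We need none of these steps. Compressing $y$ by spectral projections of $D$ makes all the operators bounded. The compressed brackets converge pointwise, which is enough for Fatou's lemma. The identity \eqref{eq:formula} comes from the positive case by linearity.

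The same cutoff gives the second main theorem of \cite{EW} in a stronger form.

\begin{introthm}\label{thm:B}
Let $\alpha$ and $D$ be as in Theorem~\ref{thm:A}, and let $1\le p,q,r\le\infty$ with $1/p+1/q=1+1/r$. Then
\[
 \|\br{x}{D^{1/(2r)}yD^{1/(2r)}}\|_r\le\|x\|_p\,\|y\|_q,\quad x\in L^p(\M),\ y\in L^q(\M).
\]
\end{introthm}

The bracket on the left is defined in Section~\ref{sec:young}. In \cite{EW} the element $y$ is assumed to commute with $D$, and the bracket is then $\br{x}{D^{1/r}y}$.

\subsection*{Related work}

We know of no earlier proof of Theorem~\ref{thm:A} in this generality other than that of \cite{EW}. Wendt \cite{Wen} applies the theorem and shows that its hypotheses are necessary. We retain three ingredients of \cite{EW}: viewing the integral as a function of each of its two arguments in turn, the $L^2$-convergence behind Lemma~\ref{lem:sandwich}, and the Cauchy--Schwarz argument in Lemma~\ref{lem:cutoff}. All are proved below.

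Combining closed forms with Schur's lemma is a classical way to treat irreducible representations; see Grossmann, Morlet and Paul \cite{GMP}, and compare \cite{DM,Ca}. Lemma~\ref{lem:schur} carries that idea over to actions. Averaging into the fixed point algebra is basic to the theory of integrable actions \cite{CT}, and Rieffel \cite{Ri} used it to study orthogonality relations. Semi-invariant weights appear as formal degrees in work of Moore \cite{Mo}. For Theorem~\ref{thm:B} we use Stein's method of analytic families \cite{St}. Interpolation is a standard route to Young inequalities, also in quantum harmonic analysis \cite{FG}.

\subsection*{Assumptions}

We fix $\M$, $\tau$, $G$ and $\alpha$ as in Theorem~\ref{thm:A}, with $s\mapsto\alpha_s(y)$ ultraweakly continuous for each $y\in\M$. No separability is assumed. Integrals over $G$ refer to a left Haar measure, so that $\int_G f(s^{-1})\ds=\int_G\Delta(s)^{-1}f(s)\ds$. The algebra $\M$ acts by left multiplication on $L^2(\M)$, whose inner product is $(\xi\,|\,\eta)=\tau(\eta^*\xi)$. Positive operators are understood to be self-adjoint, \emph{invertible} means injective, and $0\cdot\infty=0$.

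\section{Affiliated operators and admissibility}

This section collects the standard facts we use and defines the space $L^1(\M,A)$. The group plays no role yet.

\subsection{Closed forms}

By a \emph{form} on a Hilbert space $H$ we mean a function $Q\colon H\to[0,\infty]$ such that $\dom Q=\{\xi:Q(\xi)<\infty\}$ is a subspace on which $Q$ is the diagonal of a sesquilinear form. It is \emph{closed} if $\dom Q$ is complete in the norm $(\|\xi\|^2+Q(\xi))^{1/2}$. For a positive operator $A$ and $\epsilon>0$, put $A_\epsilon=A(1+\epsilon A)^{-1}$ and
\[
 Q_A(\xi)=\sup_{\epsilon>0}\,(A_\epsilon\xi\,|\,\xi).
\]
By the spectral theorem, $Q_A(\xi)=\|A^{1/2}\xi\|^2$ on $\dom A^{1/2}$, and $Q_A=\infty$ elsewhere. We use the classical representation theorem \cite[Chapter VI, \S2]{Ka}.

\begin{theorem}\label{thm:kato}
Every closed form with dense domain equals $Q_A$ for a unique positive operator $A$.
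\end{theorem}

\subsection{Noncommutative integration}

We freely use H\"older's inequality and the trace property in the spaces $L^p(\M)$; see \cite{Ne}. The ideal $\m=\M\cap L^1(\M)$ is dense in $L^p(\M)$ for $p<\infty$. Each $y\in\M_+$ is the supremum of the increasing net $(y^{1/2}ey^{1/2})_e$ in $\m_+$, where $e$ runs over the projections of finite trace. If $x=u|x|$ is the polar decomposition of $x\in L^1(\M)$, then $\xi=u|x|^{1/2}$ and $\eta=|x|^{1/2}$ satisfy
\begin{equation}\label{eq:factor}
 x=\xi\eta^*,\qquad\|\xi\|_2^2=\|\eta\|_2^2=\|x\|_1,
\end{equation}
and they are bounded if $x$ is.

A positive operator $A$ on $L^2(\M)$ is \emph{affiliated} with $\M$ if $uAu^*=A$ for all unitaries $u\in\M'$. In that case we put
\[
 \tau_A(y)=\sup_{\epsilon>0}\tau(A_\epsilon^{1/2}yA_\epsilon^{1/2})=\sup_{\epsilon>0}\tau(y^{1/2}A_\epsilon y^{1/2}),\quad y\in\M_+ .
\]
Since $\tau$ is normal, $\tau_A$ preserves suprema of bounded increasing nets. The trace property gives
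\begin{equation}\label{eq:weight-form}
 \tau_A(aa^*)=Q_A(a),\quad a\in\M\cap L^2(\M).
\end{equation}
For arbitrary $\xi\in L^2(\M)$ we have $Q_A(\xi)=\sup_\epsilon\tau(A_\epsilon\xi\xi^*)=\sup_n\tau_A(\min(\xi\xi^*,n))$. Hence $\tau_A$ determines $Q_A$, and therefore $A$.

\subsection{Admissibility}\label{sec:adm}

Let $A$ be positive, invertible and affiliated with $\M$. The \emph{$A$-admissible} elements are the linear combinations of those $y\in\M_+$ with $\tau_A(y)<\infty$. Let $e_n$ be the spectral projection of $A$ for $[1/n,n]$, and put $k_n=A^{-1/2}e_n\in\M_+$. As $A$ is invertible, $e_n\to1$ strongly.

\begin{lemma}\label{lem:sandwich}
If $y$ is $A$-admissible, then $w=\lim_{\epsilon\to0}A_\epsilon^{1/2}yA_\epsilon^{1/2}$ exists in $L^1(\M)$. Moreover, $e_nwe_n\in\m$ and $k_nwk_n=e_nye_n$.
\end{lemma}

\begin{proof}
By linearity, assume that $y\ge0$ and $\tau_A(y)<\infty$. Put $\xi_\epsilon=A_\epsilon^{1/2}y^{1/2}$, so that $\|\xi_\epsilon\|_2^2$ increases to $\tau_A(y)$ as $\epsilon\to0$. For $\delta<\epsilon$, functional calculus gives $(A_\delta^{1/2}-A_\epsilon^{1/2})^2\le A_\delta-A_\epsilon$, whence
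\[
 \|\xi_\delta-\xi_\epsilon\|_2^2\le\|\xi_\delta\|_2^2-\|\xi_\epsilon\|_2^2 .
\]
Thus $\xi_\epsilon$ converges in $L^2(\M)$, and $\xi_\epsilon\xi_\epsilon^*$ converges in $L^1(\M)$.

The net $e_nA_\epsilon^{1/2}yA_\epsilon^{1/2}e_n$ tends to $e_nwe_n$ in $L^1(\M)$ and to $(A^{1/2}e_n)y(A^{1/2}e_n)$ in operator norm. Both are limits in measure, so they are equal. This gives the last two claims.
\end{proof}

As in \cite{EW}, we write $A^{1/2}yA^{1/2}$ for $w$. Its trace is $\tau_A(y)$ when $y\ge0$. If $w=0$, then $e_nye_n=0$ for all $n$, so $y=0$. Hence $\|A^{1/2}yA^{1/2}\|_1$ is a norm on the $A$-admissible elements. The completion is denoted by $L^1(\M,A)$, and $y\mapsto A^{1/2}yA^{1/2}$ extends to an isometry from it into $L^1(\M)$. Brackets with elements of the completion are defined by continuity.

\section{Averages of group actions}

Since $\alpha_s$ preserves $\tau$, it induces a unitary $U_s$ on $L^2(\M)$ with $U_saU_s^*=\alpha_s(a)$ for $a\in\M$. For an affiliated operator $A$ one sets $\alpha_s(A)=U_sAU_s^*$. The following lemma is our only use of ergodicity.

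\begin{lemma}\label{lem:schur}
For $a\in\M_+$ and a continuous homomorphism $\chi\colon G\to(0,\infty)$, consider the form
\[
 Q_{a,\chi}(\xi)=\int_G\chi(s)\,(\alpha_s(a)\xi\,|\,\xi)\ds,\quad\xi\in L^2(\M).
\]
\begin{enumerate}
 \item If $a\ne0$ and $\dom Q_{a,\chi}\ne\{0\}$, then $Q_{a,\chi}=Q_A$ for a positive invertible operator $A$ affiliated with $\M$, and $\alpha_t(A)=\chi(t)^{-1}A$ for $t\in G$.
 \item There is a constant $c_a\in[0,\infty]$ such that $Q_{a,1}(\xi)=c_a\|\xi\|_2^2$ for all $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the group generated by the $U_t$ and the unitaries of $\M'$. A projection commuting with $\mathcal U$ lies in $\M''=\M$ and is fixed by $\alpha$, so it is $0$ or $1$. Hence every $\mathcal U$-invariant subspace of $L^2(\M)$ is zero or dense.

(i) Write $Q=Q_{a,\chi}$. For unitaries $u\in\M'$ and $t\in G$ we have
\begin{equation}\label{eq:covariance}
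 Q(u^*\xi)=Q(\xi),\qquad Q(U_t^*\xi)=\chi(t)^{-1}Q(\xi),
\end{equation}
the latter by left invariance of Haar measure. So the subspaces $\dom Q$ and $\{Q=0\}$ are $\mathcal U$-invariant. The first is nonzero, hence dense. The second lies in $\ker a$, because the integrand is continuous and nonnegative. It is therefore not dense, hence zero.

The form $Q$ is closed: if $(\xi_j)$ is Cauchy in $\dom Q$ and $\xi$ is its limit in $L^2(\M)$, then Fatou's lemma gives $Q(\xi-\xi_j)\le\liminf_lQ(\xi_l-\xi_j)$, which tends to $0$. By Theorem~\ref{thm:kato}, $Q=Q_A$ for a unique positive $A$, and $A$ is invertible since $\{Q=0\}$ is zero. Uniqueness turns \eqref{eq:covariance} into $uAu^*=A$ and $U_tAU_t^*=\chi(t)^{-1}A$.

(ii) If $a=0$, take $c_a=0$. If $\dom Q_{a,1}=\{0\}$, take $c_a=\infty$. Otherwise (i) gives $Q_{a,1}=Q_A$ with $A$ commuting with $\mathcal U$. Every spectral projection of $A$ is then $0$ or $1$, so $A$ is a scalar.
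\end{proof}

\section{Main results}

We treat positive elements first, then complete the proof of Theorem~\ref{thm:A}, and finally deduce Theorem~\ref{thm:B}.

\subsection{Orthogonality for positive elements}

The integrand in \eqref{eq:adm} equals $\tau(\alpha_s(y)^{1/2}x\alpha_s(y)^{1/2})$, so it is increasing in both $x$ and $y$. By semifiniteness, we may therefore always take $x\in\m_+$ in \eqref{eq:adm}. For the same reason, $\tau$-integrability provides $x_0,y_0\in\m_+$ of trace one with $\int_G\tau(x_0\alpha_s(y_0))\ds<\infty$. We fix such a pair.

\begin{proposition}\label{prop:positive}
There is a positive invertible operator $A$ affiliated with $\M$ such that $\alpha_s(A)=\Delta(s)A$ for $s\in G$ and
\begin{equation}\label{eq:positive}
 \int_G\tau(x\alpha_s(y))\ds=\tau(x)\,\tau_A(y),\quad x\in L^1(\M)_+,\ y\in\M_+ .
\end{equation}
In particular, the admissible elements are exactly the $A$-admissible ones.
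\end{proposition}

\begin{proof}
Denote the integral by $I(x,y)$, and first let $y\in\m_+$. Invariance of $\tau$ and the substitution $s\mapsto s^{-1}$ give
\[
 I(x_0,y)=\int_G\tau(\alpha_{s^{-1}}(x_0)y)\ds=Q_{x_0,1/\Delta}(y^{1/2}).
\]
This is finite for $y=y_0$. Lemma~\ref{lem:schur}(i) therefore gives $Q_{x_0,1/\Delta}=Q_A$, where $A$ is positive, invertible and affiliated with $\M$, and $\alpha_s(A)=\Delta(s)A$. By \eqref{eq:weight-form}, $I(x_0,y)=\tau_A(y)$. On the other hand, Lemma~\ref{lem:schur}(ii) gives
\[
 I(x,y)=Q_{y,1}(x^{1/2})=c_y\,\tau(x),\quad x\in L^1(\M)_+ .
\]
Taking $x=x_0$ shows that $c_y=\tau_A(y)$, which proves \eqref{eq:positive} for $y\in\m_+$.

Any $y\in\M_+$ is the supremum of an increasing net in $\m_+$, and both sides of \eqref{eq:positive} preserve this supremum. On the left we use that monotone convergence holds for increasing nets of nonnegative continuous functions and a Radon measure \cite[Proposition 7.12]{Fo}.
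\end{proof}

From now on $A$ is this operator, $D=A^{-1}$, and $e_n$ and $k_n=D^{1/2}e_n$ are as in Section~\ref{sec:adm}.

\subsection{Orthogonality for general elements}

The one estimate we need involves only the bounded operators $k_n$.

\begin{lemma}\label{lem:cutoff}
If $x\in L^1(\M)$ and $w\in\m$, then $\|\br{x}{k_nwk_n}\|_1\le\|x\|_1\|w\|_1$.
\end{lemma}

\begin{proof}
Factor $x=\xi\eta^*$ and $w=ab^*$ as in \eqref{eq:factor}. By the trace property,
\[
 \br{x}{k_nwk_n}(s)=\big(\alpha_s(k_na)^*\xi\,\big|\,\alpha_s(k_nb)^*\eta\big).
\]
Applying \eqref{eq:positive} to $\xi\xi^*$ and $(k_na)(k_na)^*$, and then \eqref{eq:weight-form}, we get
\[
 \int_G\|\alpha_s(k_na)^*\xi\|_2^2\ds=\|\xi\|_2^2\,Q_A(k_na)=\|\xi\|_2^2\,\|e_na\|_2^2\le\|x\|_1\|w\|_1 .
\]
The same bound holds for $b$ and $\eta$. The Cauchy--Schwarz inequality, first in $L^2(\M)$ and then in $L^2(G)$, gives the claim.
\end{proof}

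\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:positive}, admissibility and $D^{-1}$-admissibility coincide. Let $x\in L^1(\M)$, let $y$ be admissible, and put $w=D^{-1/2}yD^{-1/2}$. Lemma~\ref{lem:sandwich} gives $e_nwe_n\in\m$ and $e_nye_n=k_n(e_nwe_n)k_n$. Hence, by Lemma~\ref{lem:cutoff},
\[
 \|\br{x}{e_nye_n}\|_1\le\|x\|_1\|e_nwe_n\|_1\le\|x\|_1\|w\|_1 .
\]
Since $e_nye_n\to y$ ultraweakly, $\br{x}{e_nye_n}\to\br{x}{y}$ pointwise, and Fatou's lemma yields \eqref{eq:bound}.

Both sides of \eqref{eq:formula} are sesquilinear in $(x,y)$, and by \eqref{eq:positive} they agree when $x$ and $y$ are positive. So they agree for all $x\in L^1(\M)$ and all admissible $y$. By \eqref{eq:bound}, the map $y\mapsto\br{x}{y}\in L^1(G)$ extends continuously to $L^1(\M,D^{-1})$, and \eqref{eq:bound} and \eqref{eq:formula} pass to the extension.

For uniqueness, suppose that $B^{-1}$ also has the stated property, and let $y\in\M_+$. If $\tau_A(y)<\infty$, then $y$ is admissible and hence $B$-admissible. If $\tau_B(y)<\infty$, then $y$ is $B$-admissible by definition. In either case, \eqref{eq:formula} for $B^{-1}$ and \eqref{eq:positive} give
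\[
 \tau_B(y)=\int_G\tau(x_0\alpha_s(y))\ds=\tau_A(y).
\]
In the remaining case both values are infinite. Thus $\tau_B=\tau_A$, and so $B=A$.

Finally, $\alpha_s(A)=\Delta(s)A$ gives $\alpha_s(D)=\Delta(s)^{-1}D$. If $D$ is bounded, taking norms shows that $\Delta=1$. If $\Delta=1$, then $Q_A=Q_{x_0,1}$, so $D$ is a scalar by Lemma~\ref{lem:schur}(ii).
\end{proof}

\subsection{Young's inequality}\label{sec:young}

For $r=\infty$, Theorem~\ref{thm:B} is H\"older's inequality. Assume therefore that $r<\infty$, so that $p,q\le r$ are finite, and put $\theta=1/r$. For $x\in L^p(\M)$ and $y\in\m$, the function $\br{x}{y}$ is continuous, being a uniform limit of brackets with first entry in $\m$. We will show that the limit
\begin{equation}\label{eq:young-def}
 \br{x}{D^{\theta/2}yD^{\theta/2}}:=\lim_{\epsilon\to0}\br{x}{D_\epsilon^{\theta/2}yD_\epsilon^{\theta/2}}
\end{equation}
exists in $L^r(G)$ and has norm at most $\|x\|_p\|y\|_q$. The definition and the bound then extend to $y\in L^q(\M)$ by continuity. For $y$ commuting with $D$, this is the definition of $\br{x}{D^{1/r}y}$ in \cite{EW}.

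Below, complex powers of a positive operator are taken on its support. In particular, $k_n^z=D^{z/2}e_n$ is an entire $\M$-valued function of $z$.

\begin{lemma}\label{lem:young}
If $x\in L^p(\M)$ and $y\in\m$, then $\|\br{x}{k_n^\theta yk_n^\theta}\|_r\le\|x\|_p\|y\|_q$.
\end{lemma}

\begin{proof}
The case $\theta=1$ is Lemma~\ref{lem:cutoff}, so let $\theta<1$. After replacing $y$ by $y^*$, the function to be estimated is $g(s)=\tau(x\alpha_s(k_n^\theta yk_n^\theta))$.

Write $x=u|x|$ and $y=v|y|$, and let $h_j(t)=2^{-j}\lfloor2^j\min(t,j)\rfloor$. Then $uh_j(|x|)\to x$ in $L^p(\M)$ and $vh_j(|y|)\to y$ in $L^{p'}(\M)$, and no norm is increased by these approximations. By Fatou's lemma we may thus assume that $|x|$ and $|y|$ are finite linear combinations of projections of finite trace. We normalize so that $\|x\|_p=\|y\|_q=1$.

Define $\lambda,\mu\ge0$ by $1/p=\theta+\lambda(1-\theta)$ and $1/q=\theta+\mu(1-\theta)$, so that $\lambda+\mu=1$. For a compact subset $K$ of the open set $\{g\ne0\}$, put
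\begin{gather*}
 x_z=u|x|^{p(z+\lambda(1-z))},\qquad y_z=v|y|^{q(z+\mu(1-z))},\\
 F(z)=\int_K|g(s)|^{r(1-z)-1}\,\overline{g(s)}\;\tau\big(x_z\alpha_s(k_n^zy_zk_n^z)\big)\ds .
\end{gather*}
The function $F$ is entire and bounded on the strip $0\le\operatorname{Re}z\le1$, and $F(\theta)=J:=\int_K|g(s)|^r\ds$ is finite.

If $\operatorname{Re}z=0$, then $\|x_z\|_{1/\lambda}=\|y_z\|_{1/\mu}=1$ and $\|k_n^z\|\le1$, so $|F(z)|\le J$ by H\"older's inequality. If $z=1+it$, then $\|x_z\|_1=\|y_z\|_1=1$, so $|F(z)|\le1$ by Lemma~\ref{lem:cutoff} with $w=(k_n^{it}y_zk_n^{it})^*$. The three lines theorem gives $J\le J^{1-\theta}$, that is, $J\le1$. Taking the supremum over $K$ gives $\|g\|_r\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If positive contractions $c_i\in\M$ tend strongly to $1$ and $w\in\m$, then $c_iwc_i\to w$ ultraweakly and in $L^t(\M)$ for $1\le t<\infty$. Indeed, the case $t=1$ follows from \eqref{eq:factor}, and the others from $\|\cdot\|_t^t\le\|\cdot\|_\infty^{t-1}\|\cdot\|_1$.

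For $y\in\m$, consider the following elements of $\m$:
\[
 w(\epsilon)=D_\epsilon^{\theta/2}yD_\epsilon^{\theta/2},\qquad y(\epsilon)=(1+\epsilon D)^{-\theta/2}\,y\,(1+\epsilon D)^{-\theta/2}.
\]
They satisfy $e_nw(\epsilon)e_n=k_n^\theta y(\epsilon)k_n^\theta$, and by the first paragraph $\br{x}{e_nw(\epsilon)e_n}\to\br{x}{w(\epsilon)}$ pointwise. Lemma~\ref{lem:young} and Fatou's lemma therefore give
\[
 \|\br{x}{w(\epsilon)}\|_r\le\|x\|_p\|y\|_q,\qquad
 \|\br{x}{w(\epsilon)-w(\delta)}\|_r\le\|x\|_p\|y(\epsilon)-y(\delta)\|_q .
\]
Since $y(\epsilon)\to y$ in $L^q(\M)$, the limit \eqref{eq:young-def} exists and obeys the required bound.
\end{proof}

\section{Examples}

By \eqref{eq:positive}, every $x_0\in\M_+$ of trace one can be used in the construction of $A$. By uniqueness, \eqref{eq:average} holds as an identity of forms for each such $x_0$. We evaluate it in the two basic cases.

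\subsection{Square-integrable representations}

Let $\pi$ be a square-integrable, irreducible, possibly projective representation on $\mathcal H$, and let $\alpha_s(y)=\pi_sy\pi_s^*$ on $\mathcal B(\mathcal H)$. Take for $x_0$ the projection onto a unit vector $\xi$. Then \eqref{eq:average} reads $\|D^{-1/2}\eta\|^2=\int_G|\langle\xi,\pi_s\eta\rangle|^2\ds$, which is the relation of Duflo and Moore.

\subsection{Translation on a group}

Let $G$ act on $L^\infty(G)$ by left translation, and let $x_0\in C_c(G)$ be nonnegative with integral one. Then \eqref{eq:average} reads $D^{-1}(t)=\int_Gx_0(st)\ds=\Delta(t)^{-1}$, so $D$ is multiplication by the modular function.

\end{document}
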